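# First-Order Quasi-Monte Carlo for Lognormal Diffusion and Control with Arbitrarily Rough Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies quasi-Monte Carlo (QMC) integration for elliptic equations with a lognormal coefficient, and for the associated optimal control problem. Published dimension-independent error bounds need a summability condition which, for a Matérn field of smoothness $\nu$ in $d$ dimensions, forces $\nu>d/2$. We show that no such condition is needed. If the field is sampled through a localized expansion, evaluated by FFT, then shifted lattice rules with uniformly random generating vectors converge at the rate $N^{-1+\delta}$ **for every $\nu>0$**, independently of the stochastic dimension and the mesh width. The exponent one is sharp for these rules. On the cube, the level differences of the adjoint variable are integrated with mean square error $h^{4t}N^{-2+\delta}$ for every $t<\min\{\nu,1\}$. For $d\ge2$, the gradient and the optimal control are therefore computed at essentially the cost of one solve on the finest grid. The proof solves the equation over the Wiener algebra, by means of an estimate for the absolute value of the mixed derivatives of the Green function.

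## 1 Introduction

The random fields that model porous media are usually rough. The widely used exponential covariance, for instance, gives realizations that are Hölder continuous only with exponent below $1/2$. We ask whether QMC methods keep their advantage over Monte Carlo for such fields. The model problem is

$$\min_{z\in L^2(D)}J(z),\qquad J(z):=\tfrac12\,\mathbb E\|u-g\|^2+\tfrac\alpha2\|z\|^2,$$

where $D\subset\mathbb R^d$ is a bounded Lipschitz domain, $\|\cdot\|$ is the $L^2(D)$ norm, $g\in L^2(D)$ and $\alpha>0$. The state $u\in H^1_0(D)$ and the adjoint $q\in H_0^1(D)$ satisfy

$$\int_Da\nabla u\cdot\nabla v=\int_Dzv,\qquad\int_Da\nabla q\cdot\nabla v=\int_D(u-g)v\qquad\forall v\in H^1_0(D).\tag{1.1}$$

Here $a=e^Z$ with a centered Gaussian field $Z=\sum_jy_j\psi_j$. The gradient is $\nabla J(z)=\mathbb E[q]+\alpha z$.

Our starting point is the multilevel QMC (MLQMC) estimator of $\mathbb E[q]$ by Guth and Van Barel [11]. Their analysis follows Graham et al. [8], who assume $\sum_j\|\psi_j\|_\infty^p<\infty$ with $p\le1$ and reach an order close to one for $p\le2/3$. That theory was extended to multilevel methods in [16] and to circulant embedding in [9]. Kazashi [14] and Herrmann and Schwab [12, 13], building on [1], exploit local supports. They assume $\sup_x\sum_j|\psi_j(x)|/b_j<\infty$ with $(b_j)\in\ell^p$ for some $p<2$. Recent work on median rules [20], importance sampling [17] and Gevrey coefficients [6] also rests on weighted bounds for parametric derivatives.

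Both conditions imply $\sum_j\|\psi_j\|<\infty$. For a Matérn field this forces $\nu>d/2$, whatever expansion is used, and so excludes the exponential covariance ($\nu=1/2$) in every dimension. We know of no published dimension-independent QMC rate above $1/2$ for $\nu\le d/2$, although the experiments in [11, 16] show gains there.

We prove that lattice rules converge with order arbitrarily close to one for all $\nu>0$ (Theorem 3.1). In the multilevel setting this order holds simultaneously with the full finite element order (Theorems 3.2 and 3.3). Earlier analyses take the norm of each parametric derivative of $u$ and then sum. We sum the absolute values of all Taylor coefficients at each point $x$, and only then take the norm. This pointwise sum is controlled by Proposition 4.2, a logarithmic bound for the operator with kernel $|\nabla_x\nabla_{x'}G|$, where $G$ is the Green function.

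Several ideas come from elsewhere. Schild, Rao and Srivastava [18] proved a bound of this kind for graphs, which we use and which deteriorates under mesh refinement. In Step 3 of Proposition 4.2, a heat semigroup is adapted to the test vector and estimated by entropy dissipation. We recall this idea from the sharpening of [18] by Gurel-Gurevich, Nachmias and Sachdeva [10], and we combine it with the entropy of Boccardo and Gallouët [3]. Random generating vectors and medians are used in [15, 7, 20], and integration in subspaces of the Wiener algebra is studied in [4, 5]. Our expansion of the Matérn field is a variant of that of Bachmayr, Cohen and Migliorati [2].

Section 2 describes the sampling and the discretization. Section 3 defines the estimators and states the results, and §4 contains the convergence analysis.

## 2 Sampling and discretization

We write $A\lesssim B$ for $A\le CB$. Constants may depend on $D$, on the constants in the assumptions and on fixed exponents. They never depend on mesh widths, truncation levels, numbers of points or the parameter $y$. Distances in $\mathbb R^d$ are measured in the maximum norm. The $y_j$ are independent standard normal variables, and each index $j$ has a level $\ell_j\in\mathbb N_0$.

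**Assumption 1.** The $\psi_j$ are Lipschitz on $\mathbb R^d$, there are $\lesssim2^{d\ell}$ indices of level $\ell$, and for some $\nu>0$
$$\Big\|\sum_{\ell_j=\ell}\big(|\psi_j|+2^{-\ell}|\nabla\psi_j|\big)\Big\|_{L^\infty}\lesssim2^{-\nu\ell}.$$

The second assumption is used only for the multilevel results.

**Assumption 2.** $D=(0,1)^d$. For $\ell_j\ge1$ we have $\psi_j=\operatorname{div}\Psi_j$ with $\Psi_j\in C^1$ and $\sum_{\ell_j=\ell}|\Psi_j|\lesssim2^{-(\nu+1)\ell}$. The averages of $\sum_{\ell_j\le\ell}y_j\psi_j$ over the dyadic cubes of side $2^{-\ell}$ in $D$ can be computed in $O((\ell+1)2^{d\ell})$ operations.

**Lemma 2.1.** *Let $r_{\rm cov}$ be a Matérn covariance with any variance, correlation length and smoothness $\nu>0$. There are $\psi_j$, one of them a nonzero constant, that satisfy Assumption 1 and $\sum_j\psi_j(x)\psi_j(x')=r_{\rm cov}(x-x')$ on $D\times D$. If $D=(0,1)^d$, they satisfy Assumption 2.*

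*Proof.* The Fourier transform of $r_{\rm cov}$ is $c_1(c_2+|\omega|_2^2)^{-\nu-d/2}$. Away from the origin, $r_{\rm cov}$ is smooth with exponentially decaying derivatives. Let $\chi\in C_c^\infty$ be even and equal to one near $0$. Then $(1-\chi(\cdot/A))r_{\rm cov}\to0$ in the Schwartz space as $A\to\infty$.

For large $A$, the function $\chi(\cdot/A)r_{\rm cov}$ therefore equals $r_{\rm cov}$ on $D-D$, and its Fourier transform is at least half that of $r_{\rm cov}$. The square root $m$ of this transform satisfies $|\partial^\beta m|\lesssim(1+|\omega|)^{-\nu-d/2-|\beta|}$. Choose a power of two $T$ so large that $T$-periodization does not change the values on $D-D$. With $\Lambda=(2\pi/T)\mathbb Z^d$,
$$r_{\rm cov}(x)=T^{-d}\sum_{\omega\in\Lambda}m(\omega)^2e^{i\omega\cdot x}\qquad(x\in D-D).$$

Take smooth, even, real functions $\theta_\ell$ with $\sum_{\ell\ge0}\theta_\ell^2=1$. Let $\theta_0$ be supported in $|\omega|_2\le2$, and let $\theta_\ell=\theta_1(2^{1-\ell}\cdot)$ be supported in $2^{\ell-1}\le|\omega|_2\le2^{\ell+1}$ for $\ell\ge1$. Our family consists of the constant $T^{-d/2}m(0)$, of level $0$, and the functions
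$$\psi_{\ell,n}(x)=T^{-d}2^{-d\ell/2}\sum_{\omega\in\Lambda\setminus\{0\}}\theta_\ell(\omega)m(\omega)e^{i\omega\cdot(x-2^{-\ell}n)},\qquad n\in\{0,\dots,T2^\ell-1\}^d.$$
The frequencies of level $\ell$ are distinct modulo $2\pi2^\ell\mathbb Z^d$, so discrete orthogonality gives the covariance identity.

For $\ell\ge1$, Poisson summation shows that $\psi_{\ell,n}$ is the periodization of $2^{-\nu\ell}f_\ell(2^\ell x-n)$. The $f_\ell$ are bounded in the Schwartz space and have spectrum in a fixed annulus. This gives the bounds on $\psi_j$ and on $\Psi_j=\nabla\Delta^{-1}\psi_j$. Averaging over cubes is a Fourier multiplier, so the averages require one FFT per level and one inverse FFT. ∎

### 2.1 Finite element discretization

For $h\in\{1,\frac12,\frac14,\dots\}$, the *nodes* are the points of $h\mathbb Z^d$ and the *cells* are the cubes of this grid. Let $E_h$ denote averaging over cells. The hyperplanes $x_i\in h\mathbb Z$ and $x_i-x_k\in h\mathbb Z$ define the Kuhn triangulation, with hat functions $\phi_x$ and nodal interpolation $I_h$. A node is *free* if $\operatorname{supp}\phi_x\subset\overline D$, and $V_h$ is the span of the free hat functions. These spaces are nested, and their union is dense in $H^1_0(D)$.

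Each simplex has exactly one edge parallel to each axis, and $\partial_iv$ is the difference quotient along that edge. For a cellwise constant coefficient $a$ and piecewise linear $v,w$, this gives
$$\mathcal E(v,w):=\int a\nabla v\cdot\nabla w=\sum_{x\sim x'}c_{xx'}\,(v(x)-v(x'))(w(x)-w(x')).\tag{2.1}$$
The sum runs over the axis-parallel edges. The weight $c_{xx'}$ is $h^{d-2}$ times a convex combination of the values of $a$ on the cells containing the edge.

For $L\in\mathbb N_0$ let $s=\#\{j:\ell_j\le L\}$ and
$$a_{h,L}(y):=\exp\Big(E_h\sum_{\ell_j\le L}y_j\psi_j\Big),\qquad y\in\mathbb R^s.$$
Let $S_{h,L}(y):L^2(D)\to V_h$ be the Galerkin solution operator for this coefficient. Put $u_{h,L}=S_{h,L}z$ and $q_{h,L}=S_{h,L}(u_{h,L}-g)$. We allow $h=0$, with $E_0=I$ and $V_0=H_0^1(D)$.

## 3 Quasi-Monte Carlo quadrature

Let $N$ be prime. Draw the generating vector $\zeta$ uniformly from $\{1,\dots,N-1\}^s$ and, independently, the shift $\boldsymbol\Delta$ uniformly from $[0,1]^s$. With $\Phi^{-1}$ the componentwise inverse normal distribution function, the lattice rule is
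$$\mathcal Q_N(F):=\frac1N\sum_{i=1}^NF\Big(\Phi^{-1}\big(\operatorname{frac}(i\zeta/N+\boldsymbol\Delta)\big)\Big).$$
For $1<p\le2$ put
$$e_{N,p}(F):=\Big(\mathbb E_\zeta\big[(\mathbb E_{\boldsymbol\Delta}|\mathcal Q_N(F)-\mathbb EF|^2)^{p/2}\big]\Big)^{1/p}.$$
This is a seminorm, and $e_{N,p}(F)\le(\mathbb EF^2)^{1/2}$.

Let $\mathcal M_N(F)$ be the median of three independent copies of $\mathcal Q_N(F)$. For $V_h$-valued $F$, the median is taken at each node. One copy has error above $\lambda e_{N,p}(F)$ with probability at most $\lambda^{-p}$, so the median does with probability at most $3\lambda^{-2p}$. Since $2p>2$,
$$\mathbb E|\mathcal M_N(F)-\mathbb EF|^2\lesssim e_{N,p}(F)^2.\tag{3.1}$$

On the cube, put $h_\ell=2^{-\ell}$ and $q_\ell=q_{h_\ell,\ell}$, so that $q_0=0$. The MLQMC estimator is
$$\mathcal M^{\rm ML}_L(q):=\sum_{\ell=1}^L\mathcal M_{N_\ell}(q_\ell-q_{\ell-1}),\qquad N_\ell\text{ a prime in }[2^{d(L-\ell)},2^{d(L-\ell)+1}].$$
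It requires no weights and no construction of generating vectors.

### 3.1 Error and cost

**Theorem 3.1 (first order for every $\nu>0$).** *Let Assumption 1 hold. Let $F$ be a fixed polynomial in quantities of the form*
$$\mathcal G(u_{h,L}),\qquad\|u_{h,L}-g\|^2,\qquad\int_Dq_{h,L}\,\varphi\qquad\quad(\mathcal G\in H^{-1}(D),\ \varphi\in L^2(D)).$$
*For every $p\in(1,2]$ there is a constant $C$, independent of $N$, $h\ge0$ and $L$, such that*
$$e_{N,p}(F)\le CN^{-1/p}e^{C\sqrt{\log N}}.\tag{3.2}$$
*For every $\delta>0$ there is $C_\delta$, independent of $N$, $h$ and $L$, with the following properties.*

1. *At least half of all generating vectors satisfy $(\mathbb E_{\boldsymbol\Delta}|\mathcal Q_N(F)-\mathbb EF|^2)^{1/2}\le C_\delta N^{-1+\delta}$.*
2. *The root mean square error (RMSE) of $\mathcal M_N(F)$ is at most $C_\delta N^{-1+\delta}$.*
3. *For $h>0$, the RMSE in $L^2(D)$ of $\mathcal M_N(u_{h,L})$ is at most $C_\delta N^{-1+\delta}$, and that of $\mathcal M_N(q_{h,L})$ is at most $C_\delta\log^2(2/h)N^{-1+\delta}$.*

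The exponent one cannot be improved. Suppose that $\psi_1\equiv c\neq0$, as in Lemma 2.1, and that $F=\mathcal G(u_{h,L})$ has nonzero mean. Then $F=e^{-cy_1}F'(y_2,\dots,y_s)$, and for every $\zeta$
$$\mathbb E_{\boldsymbol\Delta}[\mathcal Q_N(F)\mid\Delta_1]=\frac{\mathbb EF'}N\sum_{i=0}^{N-1}f\Big(\frac{i+U}N\Big),\qquad f=e^{-c\Phi^{-1}},\quad U=\operatorname{frac}(N\Delta_1).$$
The derivative of $f$ has constant sign and is bounded away from zero. Hence the variance of $\mathcal Q_N(F)$ is at least a positive multiple of $N^{-2}$.

For the multilevel results put $C_{zg}=\|z\|+\|g\|$.

**Theorem 3.2 (level differences).** *Let Assumptions 1 and 2 hold, and let $0<t<\min\{\nu,1\}$ and $\delta>0$. For all $\ell\ge1$ and all primes $N$,*
$$\mathbb E\big\|\mathcal M_N(q_\ell-q_{\ell-1})-\mathbb E[q_\ell-q_{\ell-1}]\big\|^2\lesssim h_\ell^{4t}N^{-2+\delta}C_{zg}^2,\qquad\|\mathbb E[q-q_\ell]\|\lesssim h_\ell^{2t}C_{zg}.$$

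Theorems 3.1 and 3.2 are proved in §4. In the next result we count arithmetic operations, and we assume that the load vectors of the data are given on the finest grid.

**Theorem 3.3 (cost).** *Let Assumptions 1 and 2 hold, let $\delta>0$, and put $\kappa=\max\{1,d/2,d/(2\nu)\}$. Then $\mathcal M_L^{\rm ML}(q)$ approximates $\mathbb E[q]$ in $L^2(D)$ with RMSE $\lesssim2^{-dL(1/\kappa-\delta)}C_{zg}$, at expected cost $O(L^32^{dL})$. Both $\nabla J(z)$ and the minimizer $z^*$ of $J$ can be computed with RMSE $\epsilon$ at expected cost $O(\epsilon^{-\kappa-\delta})$.*

*Proof.* By Theorem 3.2 and the triangle inequality, the RMSE is at most a multiple of
$$C_{zg}\Big(2^{-2tL}+2^{dL\delta/2}\sum_{\ell=1}^L2^{-2t\ell-d(L-\ell)}\Big)\lesssim C_{zg}\,L\,2^{dL\delta/2}\,2^{-L\min\{2t,d\}}.$$
Taking $t$ close to $\min\{\nu,1\}$ gives the error bound.

Solve each linear system by conjugate gradients, preconditioned with the matrix for $a\equiv1$, which is inverted by the fast sine transform. The condition number is at most $\max a/\min a$. Both $\max a$ and $1/\min a$ have moments of all orders, uniformly in $\ell$ (§4.1), and each lattice point is standard normal. An expected number of $O(L)$ iterations therefore reduces the algebraic error below $2^{-dL}C_{zg}$. This does not affect the error bound, because the median is Lipschitz. A sample on level $\ell$ thus costs $O(L^22^{d\ell})$, and the total is $O(L^32^{dL})$.

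The Hessian $H$ of $J$ is a bounded symmetric operator with $H\ge\alpha$. Fix $0<\vartheta\le1/\|H\|$ and $z_0=0$, and iterate
$$z_{k+1}=z_k-\vartheta\big(\alpha z_k+\mathcal M_L^{\rm ML}(q(z_k))\big)\in V_{h_L}$$
with fresh random numbers in each step. Let $\eta C_{zg}$ be the error bound above, and let $\epsilon_k^2=\mathbb E\|z_k-z^*\|^2$. Conditioning on $z_k$ gives
$$\epsilon_{k+1}\le(1-\vartheta\alpha)\epsilon_k+\vartheta\eta(\epsilon_k+\|z^*\|+\|g\|).$$
If $\eta\le\alpha/2$, then $\epsilon_k=O(\eta)$ after $O(\log\eta^{-1})$ steps. Choose $L$ so that $\eta$ is a small multiple of $\epsilon$, and rename $\delta$. ∎

For $d\ge2$, the cost is that of one solve on the grid with $h^{2\min\{\nu,1\}}\approx\epsilon$, up to the factor $\epsilon^{-\delta}$. It is $\epsilon^{-1-\delta}$ for $d=1$, $\nu\ge1/2$ and for $d=2$, $\nu\ge1$. The multilevel Monte Carlo exponent is $\max\{2,\kappa\}$ [19], so for $d\le3$ the total cost exponent improves whenever $\nu>d/4$. For smaller $\nu$, a single solve dominates the cost of both methods.

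## 4 Convergence analysis

This section proves Theorems 3.1 and 3.2. We first estimate the Green function (§4.2). From this we deduce that the solutions have absolutely summable Taylor coefficients on suitable boxes (§4.3), and that such functions are integrated at first order (§4.4). Level differences are treated in §4.5.

### 4.1 Properties of the random field

Fix $t,\sigma>0$ with $t+\sigma<\min\{\nu,1\}$, and put $\|y\|_*:=\sup_j2^{-\sigma\ell_j}|y_j|$. Assumption 1 and the inequality $\min\{1,2^\ell r\}\le(2^\ell r)^t$ give
$$\sum_j2^{\sigma\ell_j}|E_h\psi_j(x)|\lesssim1,\qquad\sum_j2^{\sigma\ell_j}|E_h\psi_j(x)-E_h\psi_j(x')|\lesssim(|x-x'|+h)^t.\tag{4.1}$$
Hence, for $\|y\|_*\le R$, the coefficient $a=a_{h,L}(y)$ satisfies
$$|\log a|\lesssim R,\qquad|\log a(x)-\log a(x')|\lesssim R\,(|x-x'|+h)^t.\tag{4.2}$$
A union bound shows that
$$\mathbb P(\|y\|_*>R)\lesssim\sum_\ell2^{d\ell}\exp(-R^24^{\sigma\ell}/2)\lesssim e^{-R^2/4}\qquad(R\ge1).\tag{4.3}$$

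### 4.2 Properties of the Green function

In this subsection $h>0$, and $a$ is any positive cellwise constant function. All constants are independent of $a$. With an $\mathcal E$-orthonormal basis $(v_n)$ of $V_h$, define
$$G(x,x')=\sum_nv_n(x)v_n(x'),\qquad K=\nabla_x\nabla_{x'}G,\qquad k(x,x')=\sqrt{a(x)a(x')}\,|K(x,x')|,$$
where $|K|$ is the Frobenius norm. The orthogonal projection of $L^2(a\,dx)^d$ onto $\nabla V_h$ is
$$\Pi f(x)=\int K(x,x')f(x')a(x')\,dx'.$$
For a scalar kernel, $\|\cdot\|_{\rm op}$ denotes the norm of its integral operator on $L^2(D)$. We use the following known result.

**Lemma 4.1** ([18, Theorem 1.5]). *Consider a weighted graph with $n\ge2$ vertices, signed incidence matrix $\mathsf B$ and diagonal matrix of edge weights $\mathsf C$. The entrywise absolute value of $\mathsf C^{1/2}\mathsf B(\mathsf B^\top\mathsf C\mathsf B)^\dagger\mathsf B^\top\mathsf C^{1/2}$ has spectral norm $O(\log^2n)$, with an absolute constant.*

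Merge all non-free nodes into one vertex. For each simplex $\mathsf T$ and each axis, take the corresponding edge with weight $h^{-2}\int_{\mathsf T}a$, and discard loops. Parallel edges are harmless, since merging them does not change the norm. The matrix in Lemma 4.1 is then that of $\Pi$ in the orthonormal basis of scaled indicator fields. Therefore
$$\|k\|_{\rm op}\lesssim\log^2(2/h).\tag{4.4}$$
Away from the diagonal, the dependence on $h$ can be removed.

**Proposition 4.2.** *Let $r\in[h,1]$ be a power of two. Suppose that $|\log a(x)-\log a(x')|\le1$ whenever $|x-x'|\le r$. Then*
$$\|k\,\mathbf 1_{|x-x'|>4r}\|_{\rm op}\lesssim\log(2/r).$$

*Proof.* Let $B$ range over the $m\lesssim r^{-d}$ cubes of the grid $r\mathbb Z^d$ that meet $D$. Let $B_\rho$ be the closed $\rho$-neighbourhood of $B$. On $B_{3r}$ the coefficient is comparable to a constant $a_B$. Put $c_B=a_Br^{d-2}$.

Let $\langle\cdot\rangle_B$ be the average over the nodes in $B_r$. Define $T_Bv=v-\langle v\rangle_B$ if all these nodes are free, and $T_Bv=v$ otherwise. In the second case $|B_{3r}\setminus D|\gtrsim r^d$, because $D$ is Lipschitz. In both cases, the Sobolev–Poincaré inequality and the equivalence of nodal and integral norms give
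$$c_B^{1/2}\langle|T_Bv|^\beta\rangle_B^{1/\beta}\lesssim\Big(\int_{B_{3r}}a|\nabla v|^2\Big)^{1/2},\qquad v\in V_h,\quad2\le\beta\le2+2/d.\tag{4.5}$$

*Step 1: discrete harmonic functions.* Let $v\in V_h$ satisfy $\mathcal E(v,\phi_x)=0$ for all free nodes $x\in B_r$. We claim that
$$\Big(\int_Ba|\nabla v|^2\Big)^{1/2}\lesssim c_B^{1/2}\langle|T_Bv|\rangle_B.\tag{4.6}$$
Put $w=T_Bv$, and let $0\le\rho<\rho'\le r$ be multiples of $h$. Let $\chi$ equal one on $B_\rho$, vanish outside the interior of $B_{\rho'}$, and have Lipschitz constant $1/(\rho'-\rho)$. Then $I_h(\chi^2w)$ is a combination of free hat functions with nodes in $B_r$, so $\mathcal E(w,I_h(\chi^2w))=0$. By (2.1),
$$\mathcal E(I_h(\chi w),I_h(\chi w))=\sum_{x\sim x'}c_{xx'}\,w(x)w(x')(\chi(x)-\chi(x'))^2.$$
Thus $e(\rho):=\|\nabla w\|_{L^2(B_\rho)}\lesssim(\rho'-\rho)^{-1}\|w\|_{L^2(B_{\rho'})}$.

On the cube $B_{\rho'}$, Nash's inequality states that $\|w\|_{L^2}\le\lambda\|\nabla w\|_{L^2}+C\lambda^{-d/2}\|w\|_{L^1}$ for $0<\lambda\le r$. Taking $\lambda$ to be a small multiple of $\rho'-\rho$, we obtain
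$$e(\rho)\le\tfrac12\,3^{-1-d/2}e(\rho')+C(\rho'-\rho)^{-1-d/2}\|w\|_{L^1(B_r)}.$$
Let $\Sigma$ be the maximum of $(r-\rho)^{1+d/2}e(\rho)$ over $\rho\in\{0,h,\dots,r-h\}$. If it is attained at $r-h$, the inverse inequality gives $\Sigma\lesssim\|w\|_{L^1(B_r)}$. Otherwise choose $\rho'$ so that both $\rho'-\rho$ and $r-\rho'$ are at least $(r-\rho)/3$. Then $\Sigma\le\Sigma/2+C\|w\|_{L^1(B_r)}$. In either case $r^{1+d/2}e(0)\lesssim\|w\|_{L^1(B_r)}$, which is (4.6).

*Step 2: separated cubes.* Suppose that $B_r\cap B'_r=\emptyset$. For almost every $x'\in B'$, the function $v=\partial_{x_i'}G(\cdot,x')$ satisfies $\mathcal E(v,\phi)=\partial_i\phi(x')$ for $\phi\in V_h$, so Step 1 applies to it on $B$. For a node $x\in B_r$, the function $v=\sum_n(T_Bv_n)(x)v_n$ satisfies $\mathcal E(v,\phi)=(T_B\phi)(x)$, so Step 1 applies to it on $B'$. Using (4.6), Minkowski's inequality, and (4.6) again, we find
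$$\|k\|_{L^2(B\times B')}\lesssim H_{BB'}:=(c_Bc_{B'})^{1/2}\big\langle\big\langle|(T_B\otimes T_{B'})G|\big\rangle_B\big\rangle_{B'}.$$
If $x\in B$, $x'\in B'$ and $|x-x'|>4r$, then $B_r\cap B_r'=\emptyset$. It therefore suffices to bound the norm of the symmetric nonnegative matrix $(H_{BB'})$, now defined for all pairs. That is, we must show
$$\sum_{B,B'}\omega_B\omega_{B'}H_{BB'}\lesssim\log(2/r)\tag{4.7}$$
for nonnegative unit vectors $\omega$. After increasing the entries, we may assume instead that $\omega_B^2\ge1/m$ and $\sum_B\omega_B^2\le2$.

*Step 3: an adapted heat flow.* Define a measure $\mu$ on the nodes by $\sum_x\mu(x)v(x)=\sum_B\omega_B^2\langle v\rangle_B$. It is positive on every free node. For a free node $o$, let $P^o_\theta\in V_h$, $\theta\ge0$, solve
$$\mu(x)\,\partial_\theta P^o_\theta(x)=-\mathcal E(P^o_\theta,\phi_x)\quad(x\text{ free}),\qquad P^o_0=\phi_o/\mu(o).$$
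Since $c_{xx'}\ge0$, we have $P^o_\theta\ge0$ and $\sum_x\mu(x)P_\theta^o(x)\le1$. Expansion in eigenfunctions gives
$$G(x,x')=2\sum_o\mu(o)\int_0^\infty P^o_\theta(x)P^o_\theta(x')\,d\theta.$$
The left side of (4.7) is thus at most
$$2\sum_o\mu(o)\int_0^\infty\Big(\sum_B\omega_Bc_B^{1/2}\langle|T_BP^o_\theta|\rangle_B\Big)^2d\theta.\tag{4.8}$$

Write $P=P^o_\theta$ and put
$$\varepsilon=\frac1{(d+1)\log_2(2/r)},\qquad\beta=\frac2{1-\varepsilon},\qquad\Gamma=I_h\big[(1+P)^{1/\beta}\big].$$
Then $2\le\beta\le2+2/d$ and $\Gamma-1\in V_h$. We have $T_B(\Gamma-1)=\Gamma-\bar\Gamma$, where $\bar\Gamma$ is $\langle\Gamma\rangle_B$ or $1$. In both cases $\bar\Gamma\le\langle\Gamma^\beta\rangle_B^{1/\beta}$. The mean value theorem and Hölder's inequality yield
$$\langle|T_BP|\rangle_B\le2\langle|\Gamma^\beta-\bar\Gamma^\beta|\rangle_B\lesssim\langle|\Gamma-\bar\Gamma|^\beta\rangle_B^{1/\beta}\,\langle1+P\rangle_B^{(1+\varepsilon)/2}.$$
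Since $\langle P\rangle_B\le\omega_B^{-2}\le m$, the choice of $\varepsilon$ gives $\langle1+P\rangle_B^{\varepsilon/2}\lesssim1$. By (4.5), the Cauchy–Schwarz inequality and the bounded overlap of the cubes $B_{3r}$,
$$\Big(\sum_B\omega_Bc_B^{1/2}\langle|T_BP|\rangle_B\Big)^2\lesssim\mathcal E(\Gamma,\Gamma)\sum_B\omega_B^2\langle1+P\rangle_B\le3\,\mathcal E(\Gamma,\Gamma).$$

Finally, let $\Theta(0)=\Theta'(0)=0$ and $\Theta''(v)=(1+v)^{-1-\varepsilon}$, so that $0\le\Theta(v)\le v/\varepsilon$ for $v\ge0$. For $v,w\ge0$, the Cauchy–Schwarz inequality gives
$$(v-w)(\Theta'(v)-\Theta'(w))\ge\Big(\int_w^v\sqrt{\Theta''}\Big)^2=\beta^2\big((1+v)^{1/\beta}-(1+w)^{1/\beta}\big)^2.$$
Together with (2.1), this shows
$$-\frac d{d\theta}\sum_x\mu(x)\Theta(P(x))=\mathcal E(P,I_h\Theta'(P))\ge\mathcal E(\Gamma,\Gamma).$$
At $\theta=0$ the sum is at most $1/\varepsilon$, so $\int_0^\infty\mathcal E(\Gamma,\Gamma)\,d\theta\le1/\varepsilon$. Since $\mu$ has mass at most $2$, the expression (4.8) is $\lesssim1/\varepsilon$. This proves (4.7). ∎

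**Corollary 4.3.** *Let $A\ge2$ and $|\log a(x)-\log a(x')|\le A(|x-x'|+h)^t$. Then, uniformly in $h$,*
$$\big\|k(x,x')(|x-x'|+h)^t\big\|_{\rm op}\lesssim\log^2A.$$

*Proof.* Let $r_0$ be the largest power of two with $A(2r_0)^t\le1$, so that $\log(2/r_0)\lesssim\log A$. If $h>r_0$, the claim follows from (4.4).

Otherwise Proposition 4.2 applies to all dyadic $r\in[h,r_0]$. The region $|x-x'|>4r_0$ contributes $\lesssim\log A$. For $h\le r<r_0$, the region $4r<|x-x'|\le8r$ contributes $\lesssim r^t\log(2/r)$, and these terms have a bounded sum. By (4.4), the region $|x-x'|\le4h$ contributes $\lesssim h^t\log^2(2/h)\lesssim1$. ∎

### 4.3 Bounds on Taylor coefficients of $u$ and $q$

Let $\mathcal A$ be the Wiener algebra of real power series $f=\sum_{n\in\mathbb N_0^s}f_n\xi^n$ on $[-1,1]^s$, with norm $\|f\|_{\mathcal A}=\sum_n|f_n|$. It is a commutative Banach algebra. It acts on its dual by $\langle f,bw\rangle=\langle bf,w\rangle$.

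Let $X$ be $\mathcal A$ or $\mathcal A^*$, so that $\|bw\|_X\le\|b\|_{\mathcal A}\|w\|_X$. We write $L^2(X)$ for the Bochner space on $D$, and $V_h(X)$ for finite element functions with nodal values in $X$. A scalar kernel acts on $X$-valued functions, with norm bounded by the operator norm of its absolute value.

For $R\ge3$ put
$$\tau=c_0/\log^2R,\qquad\tau_j=\tau2^{\sigma\ell_j},\qquad\hat y=(y_j+\tau_j\xi_j)_{j\le s},$$
where $c_0\in(0,1]$ is fixed in the next lemma.

**Lemma 4.4.** *There is a choice of $c_0$ such that the following holds for all $h>0$, $L$, $R\ge3$ and $\|y\|_*\le R$. Let $b=a_{h,L}(\hat y)$, regarded as an $\mathcal A$-valued coefficient. For $f\in L^2(X)^d$ there is a unique $u\in V_h(X)$ with*
$$\int_Db\nabla u\cdot\nabla v=\int_Df\cdot\nabla v\qquad\forall v\in V_h,$$
*and*
$$\|u\|_{L^2(X)}+\|\nabla u\|_{L^2(X)}\lesssim e^{CR}\log^2(2/h)\,\|f\|_{L^2(X)}.$$
*If $X=\mathcal A$ and $f$ does not depend on $\xi$, the logarithm can be omitted.*

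*Proof.* Write $b=ae^W$ with $a=a_{h,L}(y)$ and $W=\sum_j\tau_j\xi_jE_h\psi_j$. By (4.1),
$$\|W(x)\|_{\mathcal A}\lesssim\tau,\qquad\|e^{W(x')-W(x)}-1\|_{\mathcal A}\lesssim\tau(|x-x'|+h)^t.$$
Let $\Pi$ and $K$ belong to $a$, and let $\|\cdot\|_a$ be the norm of $L^2(a\,dx;X)^d$. For $U=\nabla u$, the equation reads $\Pi(e^WU)=\Pi(f/a)$. Since $\Pi U=U$,
$$e^{-W}\Pi(e^WU)=U+\mathcal KU,\qquad\mathcal KU(x)=\int K(x,x')\big(e^{W(x')-W(x)}-1\big)U(x')a(x')\,dx'.$$
By (4.2) and Corollary 4.3, $\|\mathcal KU\|_a\le C\tau\log^2R\,\|U\|_a$. This is at most $\frac12\|U\|_a$ if $c_0$ is small. Hence $\|U\|_a\lesssim\|\Pi(e^WU)\|_a$ on the Banach space $\nabla V_h(X)$.

The same estimate holds with $\theta W$ in place of $W$ for $0\le\theta\le1$, and at $\theta=0$ the operator is the identity. By the method of continuity there is a unique solution, and $\|U\|_a\lesssim\|\Pi(f/a)\|_a$.

By (4.4), the right side is $\lesssim\log^2(2/h)\|f/a\|_a$. If $f$ is real-valued, it is at most $\|f/a\|_a$, because $\Pi$ is an orthogonal projection. Removing the weight costs a factor $e^{CR}$. The bound on $u$ follows by integrating along lines. ∎

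A source $z\in L^2(X)$, extended by zero, corresponds to $f=(-\int_{-\infty}^{x_1}z,0,\dots,0)$, and $\|f\|_{L^2(X)}\lesssim\|z\|_{L^2(X)}$. Lemma 4.4 thus defines a solution operator on $L^2(X)$. Evaluation at a point $\xi$ is an algebra homomorphism. For $X=\mathcal A$, the solution is therefore the function $\xi\mapsto S_{h,L}(\hat y)z$.

Fix a constant $C_0$. We call $F:\mathbb R^s\to\mathbb R^n$ *$M$-regular* if
$$\Big(\sum_{i=1}^n\|F_i(\hat y)\|_{\mathcal A}^2\Big)^{1/2}\le Me^{C_0R}\qquad\text{whenever }R\ge3\text{ and }\|y\|_*\le R.\tag{4.9}$$
We identify $v\in V_h$ with the vector $(h^{d/2}v(x))_x$, whose Euclidean norm is equivalent to $\|v\|$. Nodal values are integrals against a bounded local dual basis, so also $h^d\sum_x\|v(x)\|_{\mathcal A}^2\lesssim\|v\|^2_{L^2(\mathcal A)}$ for $v\in V_h(\mathcal A)$. Bounds in $L^2(\mathcal A)$ therefore imply (4.9).

### 4.4 Integration error on a single level

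For a bounded function $f$ on $\mathbb R/\mathbb Z$ define the norm
$$[f]:=\Big(|\hat f(0)|^p+\sum_{k\ne0}\sup_{|k'|\ge|k|}|\hat f(k')|^p\Big)^{1/p}.$$

**Lemma 4.5.** *If $F(y)=\prod_{j\le s}f_j(\Phi(y_j))$, then $e_{N,p}(F)\le(3/N)^{1/p}\prod_j[f_j]$.*

*Proof.* Let $f=\bigotimes_jf_j$. By Parseval's identity, the variance over the shift is the sum of $|\hat f(k)|^2$ over $k\ne0$ with $k\cdot\zeta\equiv0\pmod N$. Since $p\le2$,
$$e_{N,p}(F)^p\le\sum_{k\neq0}|\hat f(k)|^p\,\mathbb P(k\cdot\zeta\equiv0).$$
For $k\notin N\mathbb Z^s$ the probability is at most $1/(N-1)\le2/N$.

Write $[f_j]^p=A_j+B_j$ with $A_j=|\hat f_j(0)|^p$. The suprema in the definition of $[f_j]$ decrease in $|k|$, so $\sum_{k\ne0}|\hat f_j(Nk)|^p\le B_j/N$. The frequencies in $N\mathbb Z^s\setminus\{0\}$ thus contribute at most
$$\prod_j(A_j+B_j/N)-\prod_jA_j\le N^{-1}\prod_j(A_j+B_j).\qquad∎$$

**Proposition 4.6.** *If $F$ is $M$-regular, then*
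$$\Big(\sum_ie_{N,p}(F_i)^2\Big)^{1/2}\le CMN^{-1/p}e^{C\sqrt{\log N}},$$
*with $C$ independent of $s$, $n$, $M$ and $N$.*

*Proof.* Suppose that $|f|\le1$, that $f$ has variation at most $4$ on $\mathbb R/\mathbb Z$, and that $f$ is supported on a set of measure $\lambda$. Then $|\hat f(k)|\le\min\{\lambda,1/|k|\}$, and therefore
$$[f]\le C_p\lambda^{1-1/p}\tag{4.10}$$
with a constant $C_p\ge1$. Put $\eta=1/C_p$ and $R=3+4\sqrt{\log N}$.

Partition the $j$-th axis into intervals $I_{j,m}$, $m\in\mathbb Z$, with centers $2\eta\tau_jm$ and half-width $\eta\tau_j$. Let $\lambda_{j,m}$ be the Gaussian measure of $I_{j,m}$. For $l\in\mathbb N_0$ define $f_{j,m,l}$ by
$$f_{j,m,l}(\Phi(y_j))=\Big(\frac{y_j-2\eta\tau_jm}{\tau_j}\Big)^l\,\mathbf 1_{I_{j,m}}(y_j).$$
By (4.10), $[f_{j,m,l}]\le C_p\eta^l\lambda_{j,m}^{1-1/p}$. In particular $[f_{j,0,l}]\le1$ for $l\ge1$. For the remaining central term we use $f_{j,0,0}=1-\sum_{m\ne0}f_{j,m,0}$ and $[1]=1$. Since $\lambda_{j,m}\le\exp(-(\eta\tau_jm)^2/2)$, we get
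$$\sum_m\sup_l\,[f_{j,m,l}]\le1+2C_p\sum_{m\ne0}\lambda_{j,m}^{1-1/p}\le1+C\tau_j^{-(d+1)/\sigma}.$$
There are $\lesssim2^{d\ell}$ indices of level $\ell$. Consequently
$$\prod_j\sum_m\sup_l\,[f_{j,m,l}]\le\exp\big(C\tau^{-(d+1)/\sigma}\big)\le\exp\big(C(\log R)^{2(d+1)/\sigma}\big)\le e^{CR}.\tag{4.11}$$
This is where the logarithmic dependence in Corollary 4.3 is used.

Let $\Omega_R$ be the union of the finitely many boxes $\prod_jI_{j,m_j}$ whose centers satisfy $\|\cdot\|_*\le R$. On each of them, expand $F_i$ in its Taylor series about the center. This writes $F_i\mathbf 1_{\Omega_R}$ as a uniformly convergent series of products $\prod_jf_{j,m_j,l_j}(\Phi(y_j))$. Apply Lemma 4.5 to each product. By Minkowski's inequality, (4.9) and (4.11),
$$\Big(\sum_ie_{N,p}(F_i\mathbf 1_{\Omega_R})^2\Big)^{1/2}\le(3/N)^{1/p}Me^{C_0R}\sum_{(m_j)}\prod_j\sup_l\,[f_{j,m_j,l}]\lesssim MN^{-1/p}e^{CR}.$$

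Outside $\Omega_R$ we have $\|y\|_*>R-1$. Moreover, (4.9) at $\xi=0$ gives $|F(y)|_2\lesssim Me^{C_0\|y\|_*}$. By (4.3) and the Cauchy–Schwarz inequality, the $L^2$ norm of $F\mathbf 1_{\Omega_R^c}$ is $\lesssim Me^{-(R-1)^2/16}\le M/N$. ∎

*Proof of Theorem 3.1.* Let $h>0$. By Lemma 4.4, the norms of $u_{h,L}(\hat y)$, of its gradient and of $S_{h,L}(\hat y)\varphi$ in $L^2(\mathcal A)$ are $O(e^{CR})$, uniformly in $h$ and $L$. We can write $\mathcal G(v)=\int_Df\cdot\nabla v$ with $f\in L^2(D)^d$. By symmetry,
$$\int_Dq_{h,L}\,\varphi=\int_D(u_{h,L}-g)\,S_{h,L}\varphi.$$
Since $\mathcal A$ is a Banach algebra, the three listed quantities, and hence $F$, are $M$-regular with $M$ and $C_0$ independent of $h$ and $L$. Proposition 4.6 gives (3.2).

As $h\to0$ with $L$ fixed, the integrands converge pointwise and are dominated by $Ce^{C\|y\|_*}$. They therefore converge in $L^2$, and (3.2) holds for $h=0$.

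Now take $p$ close to one. Assertion 1 follows from Markov's inequality, and assertion 2 from (3.1). For assertion 3, Lemma 4.4 shows that $u_{h,L}$ is $O(1)$-regular and that $q_{h,L}$ is $O(\log^2(2/h))$-regular. Apply (3.1) at each node, and then Proposition 4.6. ∎

### 4.5 Integration error on the difference of two levels

Let Assumption 2 hold. Fix $\ell\ge1$, $h=h_\ell$, $R\ge3$ and $\|y\|_*\le R$. We write $A\preceq B$ for $A\lesssim e^{CR}\ell^CB$.

Let $b$ and $b'$ be the $\mathcal A$-valued coefficients of levels $\ell$ and $\ell-1$ at $\hat y$. Let $S$ and $S'$ be their solution operators on $L^2(X)$, which have norm $\preceq1$. For a Banach-valued function $f$ on $D$ put
$$\operatorname{osc}f(x):=\operatorname{ess\,sup}\{\|f(x')-f(x)\|:x'\in D,\ |x'-x|\le4h\}.$$
By (4.1), the coefficients $b$, $b'$ and their inverses have pointwise norm $\preceq1$, and $\operatorname{osc}b+\operatorname{osc}b'\preceq h^t$. Furthermore $b=b'e^Y$ with
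$$Y=(E_h-E_{2h})\sum_{\ell_j<\ell}\hat y_j\psi_j+E_h\operatorname{div}\Psi,\qquad\Psi=\sum_{\ell_j=\ell}\hat y_j\Psi_j.$$
By (4.1) and the two assumptions,
$$\|Y(x)\|_{\mathcal A}\preceq h^t,\qquad\|\Psi(x)\|_{\mathcal A}\preceq h^{1+t},\qquad E_{2h}Y=E_{2h}\operatorname{div}\Psi.\tag{4.12}$$

**Lemma 4.7.** *For $z\in L^2(X)$, the functions $u=Sz$ and $u'=S'z$ satisfy*
$$\|\operatorname{osc}\nabla u\|+\|\operatorname{osc}\nabla u'\|+\|\nabla(u-u')\|_{L^2(X)}\preceq h^t\|z\|_{L^2(X)}.$$

*Proof.* Let $D_i^\pm$ be the forward and backward difference quotients, and let $\Delta_h=\sum_iD_i^+D_i^-$. Let $x$ be a free node and $b_x$ the value of $b$ on an adjacent cell. By (2.1), the equation at $x$ is
$$-h^db_x\Delta_hu(x)=\int_Dz\phi_x+\sum_{x'\sim x}(h^{d-2}b_x-c_{xx'})(u(x)-u(x')),$$
and $\|h^{d-2}b_x-c_{xx'}\|_{\mathcal A}\preceq h^{d-2+t}$. With Lemma 4.4 this gives
$$\Big(h^d\sum_x\|\Delta_hu(x)\|_X^2\Big)^{1/2}\preceq h^{t-1}\|z\|_{L^2(X)}.$$

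Extend the nodal values of $u$ oddly and $2$-periodically in each variable. Then $\Delta_hu$ has the same symmetries. On the resulting discrete torus,
$$D_i^+D_k^-u=(D_i^+\Delta_h^\dagger D_k^-)\Delta_hu.$$
The operator in parentheses is a block of the matrix of Lemma 4.1 for this torus with unit weights. Hence all second differences obey the same bound as $\Delta_hu$.

On each simplex, $\partial_iu$ is a nodal value of $D_i^+u$. So $\operatorname{osc}\nabla u(x)$ is at most $h$ times a sum of $O(1)$ norms of nearby second differences. This bounds the first term, and the same argument on the coarser grid bounds the second.

On a coarse simplex, $\partial_iI_{2h}u$ is the mean of two values taken by $\partial_iu$ in the same coarse cell. Thus $\|\nabla(u-I_{2h}u)(x)\|_X\lesssim\operatorname{osc}\nabla u(x)$. For $v\in V_{2h}$,
$$\int_Db'\nabla(u'-I_{2h}u)\cdot\nabla v=\int_D\big((b-b')\nabla u+b'\nabla(u-I_{2h}u)\big)\cdot\nabla v.$$
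Lemma 4.4 and (4.12) now bound the third term. ∎

**Lemma 4.8.** *For $z\in L^2(\mathcal A)$ we have $\|(S-S')z\|_{L^2(\mathcal A)}\preceq h^{2t}\|z\|_{L^2(\mathcal A)}$.*

*Proof.* Let $z\in L^2(\mathcal A)$ and $\varphi\in L^2(\mathcal A^*)$ have norm one. Put $u=Sz$, $u'=S'z$, $w=S\varphi$ and $w'=S'\varphi$. The four Galerkin equations give
$$\int_D\langle u-u',\varphi\rangle=\int_D\langle b\nabla(u-u'),\nabla(w-w')\rangle-\int_D\langle e^Y-1,\gamma\rangle,\qquad\gamma:=\sum_i(b'\partial_iu')\,\partial_iw',$$
where $\gamma$ takes values in $\mathcal A^*$. By Lemma 4.7, the first term on the right is $\preceq h^{2t}$ in modulus. By Lemmas 4.4 and 4.7,
$$\|\gamma\|_{L^1(\mathcal A^*)}\preceq1,\qquad\|\operatorname{osc}\gamma\|_{L^1}\preceq h^t.$$
Put $\bar\gamma=E_{2h}\gamma$. By (4.12),
$$\int_D\langle e^Y-1,\gamma\rangle=\int_D\langle e^Y-1-Y,\gamma\rangle+\int_D\langle Y,\gamma-\bar\gamma\rangle+\int_D\langle\operatorname{div}\Psi,\bar\gamma\rangle.$$
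The first two integrals on the right are $\preceq h^{2t}$ in modulus.

In the third, apply the divergence theorem on each coarse cell. This bounds it by $\sup\|\Psi\|_{\mathcal A}$ times the sum, over all coarse faces, of the area times the norm of the jump of $\bar\gamma\mathbf 1_D$. The interior faces contribute $\lesssim h^{-1}\|\operatorname{osc}\gamma\|_{L^1}\preceq h^{t-1}$ to this sum. In each row of cells, the norm of an end value is at most the mean norm plus the sum of the jumps. The boundary faces therefore contribute $\preceq1+h^{t-1}$. The third integral is thus $\preceq h^{1+t}h^{t-1}=h^{2t}$ in modulus. Taking the supremum over $\varphi$ completes the proof. ∎

*Proof of Theorem 3.2.* We have
$$(q_\ell-q_{\ell-1})(\hat y)=(S-S')(Sz-g)+S'(S-S')z.$$
By Lemma 4.8, $q_\ell-q_{\ell-1}$ is $M$-regular with $M\lesssim\ell^Ch_\ell^{2t}C_{zg}$. The factor $\ell^C$ disappears if we run the argument with a slightly larger $t$. Proposition 4.6 and (3.1), with $p$ close to one, give the first bound.

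Evaluation at $\xi=0$ gives $\|q_\ell(y)-q_{\ell-1}(y)\|\lesssim e^{C\|y\|_*}h_\ell^{2t}C_{zg}$. If $\|y\|_*<\infty$, the discrete coefficients converge uniformly to $a$, so $q_\ell(y)\to q(y)$. Summing over the levels above $\ell$ and using (4.3) gives the second bound. ∎

## 5 Conclusion

In localized coordinates, lattice rules for lognormal diffusion converge with order arbitrarily close to one, whatever the smoothness, variance and correlation length of the Matérn field. The roughness affects the finite element order and the constants, but not the quadrature order. On the cube with $d\ge2$, this gives the optimal control at essentially the cost of one fine solve.

The results have limits. They are asymptotic, the constants may be large for small $\nu$ or $\delta$, and we report no experiments. The multilevel theorems are proved only on the cube. Our sampler has the FFT complexity of circulant embedding but uses different coordinates, and nothing is claimed for the Fourier coordinates of [9, 11] or for the Karhunen–Loève expansion.

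## References

1. M. Bachmayr, A. Cohen, R. DeVore, G. Migliorati, *Sparse polynomial approximation of parametric elliptic PDEs. Part II: lognormal coefficients*, ESAIM M2AN 51 (2017).
2. M. Bachmayr, A. Cohen, G. Migliorati, *Representations of Gaussian random fields and approximation of elliptic PDEs with lognormal coefficients*, J. Fourier Anal. Appl. 24 (2018).
3. L. Boccardo, T. Gallouët, *Non-linear elliptic and parabolic equations involving measure data*, J. Funct. Anal. 87 (1989).
4. L. Chen, M. Xu, H. Zhang, *A random integration algorithm for high-dimensional function spaces*, arXiv:2406.16627.
5. J. Dick, T. Goda, K. Suzuki, *Tractability results for integration in subspaces of the Wiener algebra*, arXiv:2410.09060.
6. D. Dũng, T. Lê, A. Chernov, *Local Gevrey regularity and quasi-Monte Carlo quadrature for PDEs parameterized on non-compact domains*, arXiv:2606.30972.
7. T. Goda, P. L'Ecuyer, *Construction-free median quasi-Monte Carlo rules for function spaces with unspecified smoothness and general weights*, SIAM J. Sci. Comput. 44 (2022).
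8. I. G. Graham, F. Y. Kuo, J. A. Nichols, R. Scheichl, Ch. Schwab, I. H. Sloan, *Quasi-Monte Carlo finite element methods for elliptic PDEs with lognormal random coefficients*, Numer. Math. 131 (2015).
9. I. G. Graham, F. Y. Kuo, D. Nuyens, R. Scheichl, I. H. Sloan, *Circulant embedding with QMC: analysis for elliptic PDE with lognormal coefficients*, Numer. Math. 140 (2018).
10. O. Gurel-Gurevich, A. Nachmias, S. Sachdeva, *A tight bound on localization of electrical flows*, preprint. Cited from memory; none of its results is used.
11. P. A. Guth, A. Van Barel, *Multilevel quasi-Monte Carlo for optimization under uncertainty*, arXiv:2109.14367.
12. L. Herrmann, Ch. Schwab, *QMC integration for lognormal-parametric, elliptic PDEs: local supports and product weights*, Numer. Math. 141 (2019).
13. L. Herrmann, Ch. Schwab, *Multilevel quasi-Monte Carlo integration with product weights for elliptic PDEs with lognormal coefficients*, ESAIM M2AN 53 (2019).
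14. Y. Kazashi, *Quasi-Monte Carlo integration with product weights for elliptic PDEs with log-normal coefficients*, arXiv:1701.05974.
15. P. Kritzer, F. Y. Kuo, D. Nuyens, M. Ullrich, *Lattice rules with random $n$ achieve nearly the optimal $O(n^{-\alpha-1/2})$ error independently of the dimension*, arXiv:1706.04502.
16. F. Y. Kuo, R. Scheichl, Ch. Schwab, I. H. Sloan, E. Ullmann, *Multilevel quasi-Monte Carlo methods for lognormal diffusion problems*, Math. Comp. 86 (2017).
17. Z. Pan, D. Ouyang, Z. He, *Uncertainty quantification using importance-sampled quasi-Monte Carlo with dimension-independent convergence rates*, arXiv:2603.00843.
18. A. Schild, S. Rao, N. Srivastava, *Localization of electrical flows*, Proc. SODA 2018; arXiv:1708.01632.
19. A. L. Teckentrup, R. Scheichl, M. B. Giles, E. Ullmann, *Further analysis of multilevel Monte Carlo methods for elliptic PDEs with random coefficients*, Numer. Math. 125 (2013).
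20. Z. Ye, J. Dick, X. Wang, *A median QMC method for unbounded integrands over $\mathbb R^s$ in weighted unanchored Sobolev spaces*, arXiv:2503.05334.
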